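\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\left.\frac{d}{ds}\right|_{s=0}S(\Sigma^s)}

\title{{\bf A short proof of the critical action principle\\ for stochastic Hamiltonian systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L\'azaro-Cam\'{\i} and Ortega that characterizes the stochastic Hamilton equations on an exact symplectic manifold by a critical action principle. Critical semimartingales are shown to be solutions under the original hypotheses, by displacing them along Hamiltonian flows. The opposite implication and the first variation formula are false as originally stated. We give counterexamples, and prove both once the difference quotients of the variations are required to be bounded as semimartingales.
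\end{abstract}

\section{Introduction}

Variational methods for randomly perturbed Hamiltonian systems go back to Bismut~\cite{B81}, who showed that Hamiltonian diffusions in $\R^{2n}$ make a random action stationary. L\'azaro-Cam\'{\i} and Ortega~\cite{LO} extended the theory to manifolds and to arbitrary continuous driving semimartingales. Their main result, the Second Critical Action Principle~\cite[Theorem 4.14]{LO}, has two parts. The first is a formula for the derivative of the action along a pathwise variation. The second says that a semimartingale solves the stochastic Hamilton equations, up to its exit from a compact set, exactly when this derivative vanishes for all variations with fixed endpoints.

Related principles of Hamilton--Pontryagin type appear in~\cite{BO,ST,S25,S26}, and a rough path version on vector spaces in~\cite{HL}. The closest of these works is Saha's~\cite{S25}. He points out the difficulty of passing to the limit in Stratonovich integrals, and for that reason differentiates in the semimartingale topology. He obtains his variations from results of Arnaudon and Thalmaier~\cite{AT}, under an admissibility hypothesis, refers to the argument of~\cite{LO} for the first variation, and proves a fundamental lemma of the calculus of variations chart by chart.

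Our purpose is to prove the principle of~\cite{LO} directly. \emph{As printed, that theorem is false}, so we begin by saying how our Theorem~\ref{main} compares with it.
\begin{description}
\item[(i)] The implication from criticality to the Hamilton equations is proved with no added hypothesis. The manifold, the compact set, and the semimartingales are as general as in~\cite{LO}.
\item[(ii)] In~\cite{LO} the difference quotients of a variation need only converge uniformly on compacts in probability (ucp). With that definition the opposite implication and the first variation formula both fail, even for smooth curves in the plane (Section~\ref{loops}). We prove both when the quotients are also bounded as semimartingales, a condition weaker than the one in~\cite{S25}. For the formula, this bound cannot be relaxed to any rate of growth (Section~\ref{smoothing}). Remark~\ref{exact} identifies exactly the variations of~\cite{LO} for which the formula is true.
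\item[(iii)] Variations may jump in time, as the test variations of~\cite{LO} do. For a general compact set this is unavoidable (Section~\ref{unpredictable}). If the exit time is predictable, continuous variations suffice (Proposition~\ref{continuous}).
\end{description}

The proof has two steps. After writing $\theta=\sum p_a\dd q^a$, the action consists of bilinear expressions in real semimartingales, and the Leibniz rule gives its derivative. Next, if the process is displaced by the Hamiltonian flow of a function $f$ during a time interval, the derivative is minus the increment, over that interval, of the error in Hamilton's equation for $f$. So criticality makes the error vanish. No charts, Riemann sums, or existence theorem for variations with a prescribed generator are needed, and no separate fundamental lemma. We use no result of~\cite{LO} or~\cite{S25}.

Several ingredients are borrowed. The representation of $\theta$ by an embedding, the integration by parts, and the truncation of test fields in time are already in~\cite{LO}; truncations of finite variation are used in~\cite{S25}. Letting the parameter of a transformation group depend on time is a familiar device from proofs of Noether's theorem, and variations of that kind are used on Lie groups in~\cite{ACC}. Proposition~\ref{limit} is an easy case of the limit theorems in~\cite{JMP,KP}, and we prove it in full.

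Section~\ref{setting} fixes the setting, Section~\ref{examples} contains the counterexamples, and Section~\ref{principle} proves the principle. Two short estimates are postponed to Section~\ref{proofs}. The appendix lists the textbook facts that we use.

\medskip

\noindent{\bf Conventions:} Manifolds are finite dimensional, Hausdorff, and second countable. The filtration satisfies the usual conditions. Semimartingales are c\`adl\`ag unless they are called continuous. Repeated indices are summed over a finite range. We write $A^*_t=\sup_{r\le t}|A_r|$ and $A_{0-}=0$. The It\^o integral is $H\cdot B$, and the Stratonovich integral is
\[
\int A\,\delta B=A_-\cdot B+\tfrac12[A,B],
\]
with the full covariation, jumps included. Integrals and covariations vanish at time $0$.

\section{The stochastic Hamilton equations and their action}
\label{setting}

Let $(M,\omega=-\dd\theta)$ be an exact symplectic manifold. Hamiltonian vector fields and Poisson brackets are given by $\ii_{X_f}\omega=\dd f$ and $\{g,f\}=X_f[g]$. Fix a continuous semimartingale $X$ in a finite dimensional vector space $V$ and a smooth map $h:M\to V^*$, with components $X^j$ and $h_j$ in dual bases.

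Let $\Gamma$ be a continuous $M$-valued semimartingale with $\Gamma_0=m_0$, and let $K$ be a compact set containing $m_0$. Assume that the first exit time $\tau=\inf\{t>0\mid\Gamma_t\notin K\}$ is a.s.\ finite. \emph{From now on, $\Gamma$ denotes the process stopped at $\tau$.}

Choose a closed embedding $q=(q^1,\dots,q^k):M\to\R^k$. Let $E_a$ be the vector field on $M$ obtained by projecting the $a$th basis vector orthogonally onto the tangent spaces. Every covector satisfies $\alpha=\langle\alpha,E_a\rangle\dd q^a$. With $p_a=\langle\theta,E_a\rangle$ we therefore have, on all of $M$,
\begin{equation}
\label{pq}
\theta=p_a\,\dd q^a,\qquad \omega=\dd q^a\wedge\dd p_a .
\end{equation}
If $\eta=A_i\,\dd f^i(\Gamma)$, with $A_i$ real semimartingales and $f^i\in C^\infty(M)$, we set
\begin{equation}
\label{formintegral}
\int\langle\eta,\delta\Gamma\rangle=\int A_i\,\delta f^i(\Gamma).
\end{equation}
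By the chain rule and associativity~(\ref{assoc}), this equals $\int\langle\eta,E_a\rangle\,\delta q^a(\Gamma)$, so it depends only on $\eta$. For continuous $\eta$ it is the usual Stratonovich integral of~\cite[Chapter VII]{E89}.

\begin{definition}
The process $\Gamma$ satisfies the {\bfi stochastic Hamilton equations} up to time $\tau$ if, for every one-form $\beta$ on $M$,
\begin{equation}
\label{hamilton}
\int\langle\beta,\delta\Gamma\rangle=\int\langle\beta,X_{h_j}\rangle(\Gamma)\,\delta X^j\qquad\text{on }[0,\tau].
\end{equation}
The {\bfi defect} of $f\in C^\infty(M)$ is the continuous semimartingale
\[
N^f=f(\Gamma)-f(m_0)-\int\{f,h_j\}(\Gamma)\,\delta X^j .
\]
\end{definition}

The two sides of~(\ref{hamilton}) differ by $N^f$ when $\beta=\dd f$, and by $\int\beta_a(\Gamma)\,\delta N^{q^a}$ when $\beta=\beta_a\dd q^a$. Hence~(\ref{hamilton}) holds if and only if every $N^f$ vanishes on $[0,\tau]$. As $\Gamma$ stays in $K$, it is enough to check this for $f$ with compact support.

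\subsection{Pathwise variations}

An $M$-valued semimartingale is a c\`adl\`ag process $Z$ in $M$ such that $f(Z)$ is a real semimartingale for every $f\in C^\infty(M)$. Its {\bfi action} is the process
\begin{equation}
\label{action}
S(Z)=\int p_a(Z)\,\delta q^a(Z)-\int h_j(Z)\,\delta X^j .
\end{equation}
For continuous $Z$ the first term is $\int\langle\theta,\delta Z\rangle$. For $Z$ with jumps, (\ref{action}) is the expression with which the action is computed in~\cite[Section 5.2]{LO}. It may then depend on the embedding, but the derivative that we obtain does not.

\begin{definition}
A {\bfi pathwise variation} of $\Gamma$ is a family $\Sigma=(\Sigma^s)_{|s|<s_0}$ of $M$-valued semimartingales with $\Sigma^0=\Gamma$. It {\bfi converges uniformly}, with {\bfi generator} a $TM$-valued process $Y$ over $\Gamma$, if for every $f\in C^\infty(M)$
\[
D^sf:=\frac{f(\Sigma^s)-f(\Gamma)}{s}\longrightarrow Y[f]\qquad\text{in ucp as }s\to0 .
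\]
It has {\bfi fixed endpoints} if $\Sigma^s_0=m_0$ and $\Sigma^s_\tau=\Gamma_\tau$ a.s.\ for every $s$. We call $\Sigma$ or $Y$ {\bfi bounded} if its values lie in a compact set.
\end{definition}

These are the notions of~\cite[Definition 4.11]{LO}. That definition also asks that $Y[f]$ have a Stratonovich integral against every continuous semimartingale, which will be automatic for us. The derivative $\dS$ is the ucp limit of $(S(\Sigma^s)-S(\Gamma))/s$. The value claimed for it in~\cite{LO} is
\begin{equation}
\label{I}
\mathcal I(Y):=\int\langle\ii_Y\dd\theta,\delta\Gamma\rangle-\int Y[h_j]\,\delta X^j+\langle\theta(\Gamma),Y\rangle-\langle\theta(\Gamma),Y\rangle_{t=0}.
\end{equation}
The following condition, a form of the uniform tightness of~\cite{JMP}, is the one we add.

\begin{definition}
For a real semimartingale $B$, let
\[
\rho_t(B,c)=\sup\big\{P\big((H\cdot B)^*_t>c\big)\;\big|\;H\text{ predictable},\ |H|\le1\big\}.
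\]
A family $(B^s)$ of real semimartingales is {\bfi tame} if $\lim_{c\to\infty}\limsup_{s\to0}\rho_t(B^s,c)=0$ for every $t$. A {\bfi tame variation} is a uniformly convergent pathwise variation such that $(D^sf)$ is tame for every $f\in C^\infty(M)$.
\end{definition}

For deterministic processes, tameness says that the total variation on each $[0,t]$ stays bounded as $s\to0$. Constant families are tame by~(A2). So are families that converge in the semimartingale topology, because $\rho_t(B^s,2c)\le\rho_t(B^s-B,c)+\rho_t(B,c)$.

\section{Examples}
\label{examples}

The examples below explain our choice of variations and are not used in the proof. In all of them $M=\R^2$, $\theta=p\,\dd q$, $X_t=t$, and $K$ is the closed unit disc. The first two adapt well-known discontinuities of the integral: the area of small fast loops (see~\cite{FH}) and the Wong--Zakai correction~\cite{WZ}.

\subsection{A solution that is not critical}
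\label{loops}

Let $h=p$ and $\Gamma_t=(t\wedge1,0)$. Then $\tau=1$, the equations hold up to $\tau$, and $S(\Gamma)=0$. For $0<|s|<1$ put $n=\lceil s^{-4}\rceil$ and
\[
\Sigma^s_t=\big(t+s^2(1-\cos2\pi nt),\ s^3\sin2\pi nt\big)\quad\text{for }t\le1,\qquad \Sigma^s_t=(1,0)\quad\text{for }t\ge1 .
\]
This variation is bounded and has fixed endpoints. Since $|\Sigma^s-\Gamma|\le3s^2$, it converges uniformly with generator $Y=0$. However,
\[
\frac{S(\Sigma^s)_t}{s}=\frac1s\int_0^{t\wedge1}p\,(\dot q-1)\,dr=2\pi ns^4\int_0^{t\wedge1}\sin^2(2\pi nr)\,dr\longrightarrow\pi\,(t\wedge1)
\]
uniformly in $t$. The derivative exists, differs from $\mathcal I(Y)=0$, and equals $\pi$ at time $\tau$. This contradicts both parts of~\cite[Theorem 4.14]{LO}. The gap is in~\cite[Section 5.2]{LO}, where two limits are exchanged by a lemma that requires the Riemann sums to converge uniformly in $s$.

\subsection{Slowly growing difference quotients}
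\label{smoothing}

Let $h=0$ and $\Gamma=(b,0)$, where $b$ is a Brownian motion started at $0$ and stopped on leaving $[-1,1]$. The averages $b^n_t=n\int_{(t-1/n)^+}^tb_r\,dr$ are adapted and $2n$-Lipschitz, and they converge uniformly to $b$. Take any $n(s)\ge1$ that tends to infinity as $s\to0$, and put $\Sigma^s=(b,s\,b^{n(s)})$. This bounded variation converges uniformly with generator $Y=b\,\partial/\partial p$. As $[b^n,b]=0$,
\[
\frac{S(\Sigma^s)-S(\Gamma)}{s}=b^{n(s)}\cdot b\longrightarrow b\cdot b,
\qquad\text{whereas}\qquad
\mathcal I(Y)=\int b\,\delta b=b\cdot b+\tfrac12(t\wedge\tau).
\]
It\^o's formula, used as in Section~\ref{proofsmooth}, shows that every family $(D^sf/n(s))$ is tame. So the first variation formula can fail however slowly the quotients grow.

\subsection{An exit time that cannot be foreseen}
\label{unpredictable}

Let $T$ be an exponential random variable, and use the augmented filtration of the process $\one_{\{T\le t\}}$. Let $h=p$. Consider the path $(1+(t-T)^+,0)$, which starts at $m_0=(1,0)$. Here $\tau=T$, and the stopped process $\Gamma$ is constant. It is not a solution up to $\tau$, since $N^q_t=-t$.

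Every $\mathcal F_t$-measurable variable is a.s.\ constant on $\{T>t\}$, an event of positive probability. Hence a continuous adapted $\Sigma^s$ agrees on $[0,T]$ with a deterministic continuous curve $\sigma$. If the endpoints are fixed then $\sigma(T)=m_0$ a.s., and so $\sigma\equiv m_0$. Thus $\Gamma$ is critical for all \emph{continuous} variations with fixed endpoints.

\section{The critical action principle}
\label{principle}

We need one result for passing to the limit and one for recognizing tame families. They are proved in Section~\ref{proofs}.

\begin{proposition}
\label{limit}
Let $(A^s)$ and $(B^s)$ be tame families that converge in ucp to $A$ and $B$ as $s\to0$. Then $A$ and $B$ are semimartingales, and $\int A^s\,\delta B^s\to\int A\,\delta B$ in ucp.
\end{proposition}

\begin{proposition}
\label{smooth}
Let $Z$ be a bounded $\R^n$-valued semimartingale and $\Phi\in C^\infty(\R\times\R^n)$. The quotients $(\Phi(s,Z)-\Phi(0,Z))/s$ form a tame family and converge uniformly to $\partial_s\Phi(0,Z)$.
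\end{proposition}

\begin{theorem}[Critical Action Principle]
\label{main}
In the setting of Section~\ref{setting}:
\begin{description}
\item[(i)] For every tame variation $\Sigma$ with generator $Y$, the derivative $\dS$ exists and equals $\mathcal I(Y)$.
\item[(ii)] The process $\Gamma$ satisfies the stochastic Hamilton equations up to time $\tau$ if and only if
\begin{equation}
\label{critical}
\left[\dS\right]_\tau=0\quad\text{a.s.}
\end{equation}
for every bounded tame variation $\Sigma$ with bounded generator and fixed endpoints.
\end{description}
\end{theorem}

\noindent\textbf{Proof.\ \ } {\bf (i)} Substitute $f(\Sigma^s)=f(\Gamma)+sD^sf$ in~(\ref{action}). By bilinearity,
\begin{equation}
\label{leibniz}
\frac{S(\Sigma^s)-S(\Gamma)}{s}
=\int D^sp_a\,\delta q^a(\Gamma)+\int p_a(\Gamma)\,\delta D^sq^a-\int D^sh_j\,\delta X^j+s\int D^sp_a\,\delta D^sq^a .
\end{equation}
By Proposition~\ref{limit}, each $Y[f]$ is a semimartingale and all four integrals converge. The last one carries a factor $s$, so the limit is
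\[
\int Y[p_a]\,\delta q^a(\Gamma)+\int p_a(\Gamma)\,\delta Y[q^a]-\int Y[h_j]\,\delta X^j .
\]
Integrate the middle term by parts. The result is $\mathcal I(Y)$, because~(\ref{pq}) gives $p_a(\Gamma)Y[q^a]=\langle\theta(\Gamma),Y\rangle$ and $\ii_Y\dd\theta=Y[p_a]\dd q^a-Y[q^a]\dd p_a$.

\medskip

\noindent{\bf (ii)} Let $\Sigma$ be tame with fixed endpoints, so that $Y_0=0$ and $Y_\tau=0$. Write its generator as
\[
Y=A_i\,X_{f^i}(\Gamma),
\]
with $A_i$ real semimartingales. This is always possible: by~(\ref{pq}), $Y=Y[q^a]X_{p_a}-Y[p_a]X_{q^a}$. For any such representation, $\ii_Y\dd\theta=-A_i\,\dd f^i(\Gamma)$ and $Y[h_j]=-A_i\{f^i,h_j\}(\Gamma)$. Part~{\bf (i)}, together with~(\ref{formintegral}) and~(\ref{assoc}), now gives
\begin{equation}
\label{key}
\left[\dS\right]_\tau=-\int_0^\tau A_i\,\delta N^{f^i}.
\end{equation}
If $\Gamma$ is a solution up to $\tau$, the defects vanish on $[0,\tau]$ and~(\ref{critical}) follows.

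Conversely, assume~(\ref{critical}). Let $f$ have compact support, let $\varphi$ be the flow of $X_f$, and let $u$ be a bounded real semimartingale with $u_0=u_\tau=0$. Define
\begin{equation}
\label{test}
\Sigma^s_t=\varphi_{su_t}(\Gamma_t).
\end{equation}
This variation has fixed endpoints and stays in $K\cup\operatorname{supp}f$. For $g\in C^\infty(M)$, extend the function $(s,v,q(m))\mapsto g(\varphi_{sv}(m))$ smoothly to $\R^{2+k}$ and apply Proposition~\ref{smooth} to $Z=(u,q(\Gamma))$. It shows that $\Sigma$ is tame, with the bounded generator $uX_f(\Gamma)$. By~(\ref{key}),
\begin{equation}
\label{orthogonal}
\int_0^\tau u\,\delta N^f=0\quad\text{a.s.}
\end{equation}
Take $u=\one_{[r,\tau)}$, where $r>0$ is rational. As $u$ has finite variation and $N^f$ is continuous, $[u,N^f]=0$. Also $u_-=\one_{(r,\tau]}$. Thus~(\ref{orthogonal}) reads
\[
N^f_\tau=N^f_{r\wedge\tau}\quad\text{a.s.}
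\]
By continuity $N^f$ is constant on $[0,\tau]$, and $N^f_0=0$. Hence $\Gamma$ satisfies~(\ref{hamilton}). \quad$\blacksquare$

\medskip

The variations~(\ref{test}) belong to the class considered in~\cite{LO}. Criticality in the sense of that paper therefore implies the Hamilton equations, with no further assumption.

\begin{remark}
\label{exact}
\normalfont
The identity~(\ref{leibniz}) also decides what happens without tameness. Let $\Sigma$ be any uniformly convergent variation such that each $Y[f]$ has a covariation with every continuous semimartingale, as in~\cite{LO}. Put $\Delta^sf=D^sf-Y[f]$ and
\[
R^s=s\int D^sp_a\,\delta D^sq^a+\tfrac12\Big([\Delta^sp_a,q^a(\Gamma)]-[\Delta^sq^a,p_a(\Gamma)]-[\Delta^sh_j,X^j]\Big).
\]
Integrate the second term of~(\ref{leibniz}) by parts and subtract $\mathcal I(Y)$. What remains is $R^s$, boundary terms linear in $\Delta^sq^a$, and It\^o integrals of the processes $(\Delta^sf)_-$ against fixed semimartingales. Everything except $R^s$ tends to zero in ucp. Hence \emph{the formula in {\bf (i)} holds for $\Sigma$ if and only if $R^s\to0$ in ucp}. The first term of $R^s$ survives in Section~\ref{loops}, and a covariation survives in Section~\ref{smoothing}.
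\end{remark}

\subsection{Continuous variations}

The time $\tau$ is {\bfi predictable} if there are stopping times $\tau_n\uparrow\tau$ with $\tau_n<\tau$ on $\{\tau>0\}$. This is the case when $\tau$ is the first time at which $\Gamma$ meets $\partial K$, and it is always the case in an augmented Brownian filtration. The weight $w$ below is a version of a construction of \'Emery~\cite{E80}.

\begin{proposition}
\label{continuous}
If $\tau$ is predictable, part {\bf (ii)} of Theorem~\ref{main} remains true when only continuous variations are allowed.
\end{proposition}

\noindent\textbf{Proof.\ \ } Only the converse needs an argument, and we now have~(\ref{orthogonal}) for continuous $u$. Choose $\lambda_n>0$ with $P(\tau>0,\ \lambda_n(\tau-\tau_n)<1)\le2^{-n}$, and put
\[
w_t=\one_{\{\tau>0\}}\exp\Big(-\sum_n\lambda_n(t-\tau_n)^+\Big).
\]
On $\{\tau>0\}$ the sum is locally finite on $[0,\tau)$. By the Borel--Cantelli lemma and monotone convergence, it increases to infinity as $t\uparrow\tau$. So $w$ is adapted, continuous, nonincreasing, and positive exactly on $[0,\tau)$.

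The processes $u^n_t=\min\{1,n(t-r)^+w_t\}$ are continuous, have finite variation, vanish at $0$ and at $\tau$, and converge boundedly to $\one_{(r,\tau)}$. Apply~(\ref{orthogonal}) to $u^n$ and let $n\to\infty$. By~(A2) and the continuity of $N^f$ we get $N^f_\tau=N^f_{r\wedge\tau}$, and we conclude as before. \quad$\blacksquare$

\section{Proofs of the auxiliary results}
\label{proofs}

\subsection{Proof of Proposition~\ref{limit}}

If $H$ is elementary, $H\cdot B^s$ is a finite sum of increments, so it converges in ucp to $H\cdot B$. For $|H|\le1$ this gives $P((H\cdot B)^*_t>c)\le\limsup_{s\to0}\rho_t(B^s,c)$. The process $B$ is adapted and c\`adl\`ag, being a ucp limit, so it is a semimartingale by~(A4). The same applies to $A$.

Integration by parts gives
\[
2\int A\,\delta B=AB-A_0B_0+A_-\cdot B-B_-\cdot A,
\]
and products respect ucp convergence. By symmetry it suffices to prove that $A^s_-\cdot B^s\to A_-\cdot B$.

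Fix $t$ and $\varepsilon>0$. Choose $\kappa>0$ so that $\rho_t(B,\varepsilon/\kappa)$ and $\limsup_{s\to0}\rho_t(B^s,\varepsilon/\kappa)$ are both less than $\varepsilon$. By~(A1) there is an elementary $H$ with $P((A_--H)^*_t>\kappa/2)<\varepsilon$. Write
\[
A^s_-\cdot B^s-A_-\cdot B=(A^s_--H)\cdot B^s+H\cdot(B^s-B)+(H-A_-)\cdot B .
\]
The middle term tends to zero in ucp. By~(A3), for small $s$ each of the other two exceeds $\varepsilon$ in absolute value on $[0,t]$ with probability at most $2\varepsilon$. Hence
\[
\limsup_{s\to0}P\big((A^s_-\cdot B^s-A_-\cdot B)^*_t>3\varepsilon\big)\le4\varepsilon .\quad\blacksquare
\]

\subsection{Proof of Proposition~\ref{smooth}}
\label{proofsmooth}

The quotient equals $\Psi_s(Z)$, where $\Psi_s(z)=\int_0^1(\partial_s\Phi)(rs,z)\,dr$ is smooth in $(s,z)$. Since $Z$ is bounded, $\Psi_s(Z)\to\Psi_0(Z)$ uniformly. By It\^o's formula~(A5) there is a constant $C$ such that, for all $|s|\le1$,
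\[
\Psi_s(Z)=\Psi_s(Z_0)+\partial_i\Psi_s(Z_-)\cdot Z^i+U^s,
\]
where $|\partial_i\Psi_s(Z_-)|\le C$ and the total variation of $U^s$ on $[0,t]$ is at most $C\sum_i[Z^i,Z^i]_t$. Therefore
\[
\rho_t\big(\Psi_s(Z),(n+1)c\big)\le\sum_i\rho_t(Z^i,c/C)+P\Big(C\sum_i[Z^i,Z^i]_t>c\Big).
\]
The right side does not depend on $s$, and it tends to zero as $c\to\infty$ by~(A2). \quad$\blacksquare$

\section{Appendix: facts from stochastic calculus}

The following can be found in~\cite[Chapters II--IV]{P}. An {\bfi elementary} process is a finite sum $\sum\xi_i\one_{(T_i,T_{i+1}]}$, where the $T_i$ are increasing finite stopping times and $\xi_i$ is $\mathcal F_{T_i}$-measurable. In (A2) and (A3), $B$ is a real semimartingale.

\begin{description}
\item[(A1)] If $A$ is adapted and c\`adl\`ag, then $A_-$ is a ucp limit of elementary processes.

\item[(A2)] \emph{Dominated convergence.} If uniformly bounded predictable processes $H^n$ converge pointwise to $H$, then $H^n\cdot B\to H\cdot B$ in ucp. Applied to $H^n/c_n$, with $|H^n|\le1$ and $c_n\to\infty$, this shows that $\rho_t(B,c)\to0$ as $c\to\infty$.

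\item[(A3)] \emph{Locality.} If $G$ is adapted and c\`agl\`ad, then on the event $\{G^*_t\le\kappa\}$ the integrals $G\cdot B$ and $(G\one_{\{|G|\le\kappa\}})\cdot B$ agree on $[0,t]$. Hence
\[
P\big((G\cdot B)^*_t>\varepsilon\big)\le P(G^*_t>\kappa)+\rho_t(B,\varepsilon/\kappa).
\]

\item[(A4)] \emph{Bichteler--Dellacherie theorem.} An adapted c\`adl\`ag process $B$ is a semimartingale if, for each $t$, the variables $(H\cdot B)_t$ with $H$ elementary and $|H|\le1$ are bounded in probability.

\item[(A5)] \emph{It\^o's formula.} For smooth $\Psi$ and an $\R^n$-valued semimartingale $Z$, one has $\Psi(Z)=\Psi(Z_0)+\partial_i\Psi(Z_-)\cdot Z^i+U$, where
\[
U_t=\tfrac12\int_0^t\partial_i\partial_j\Psi(Z_-)\,d[Z^i,Z^j]^c+\sum_{0<r\le t}\Big(\Psi(Z_r)-\Psi(Z_{r-})-\partial_i\Psi(Z_{r-})(Z^i_r-Z^i_{r-})\Big).
\]
If $Z$ stays in a ball, the total variation of $U$ on $[0,t]$ is at most $C\sum_i[Z^i,Z^i]_t$. Here $C$ depends only on $n$ and on a bound for the second derivatives of $\Psi$ in that ball.
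\end{description}

For real semimartingales, the identity $AB-A_0B_0=A_-\cdot B+B_-\cdot A+[A,B]$ is the {\bfi integration by parts} formula $\int A\,\delta B+\int B\,\delta A=AB-A_0B_0$. If $C$ is a continuous semimartingale, we also have {\bfi associativity}:
\begin{equation}
\label{assoc}
\int AB\,\delta C=\int A\,\delta\Big(\int B\,\delta C\Big).
\end{equation}
Indeed, both sides equal $(A_-B_-)\cdot C+\frac12A_-\cdot[B,C]+\frac12B_-\cdot[A,C]$. Finally, the {\bfi chain rule} says that if $\dd f=c_a\dd g^a$ on $M$ and $\Gamma$ is a continuous semimartingale, then $f(\Gamma)-f(\Gamma_0)=\int c_a(\Gamma)\,\delta g^a(\Gamma)$; see~\cite[Chapter VII]{E89}.

\end{document}
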